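\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{redrule}{Reduction Rule}[section]
\newtheorem{brrule}{Branching Rule}[section]

\newcommand{\bbT}{\mathbb{T}_{\ell}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\treelc}{$\mathbb{T}_\ell$-\textsc{Contraction}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\st}{st}

\title{A Simple Branching Algorithm for\\ Contraction to Generalization of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bbT$ be the family of connected graphs that consist of a spanning tree and at most $\ell$ further edges. The \treelc\ problem asks whether $k$ edge contractions suffice to turn a given $n$-vertex graph into a member of $\bbT$. Agrawal, Saurabh and Tale [\emph{IPEC (2017)}] solved it in time $(2\sqrt{\ell}+2)^{\OO(k+\ell)}\cdot n^{\OO(1)}$, using a reduction to $2$-connected graphs, a structural analysis of random colorings, and a derandomization. We give a short proof of their theorem that needs none of these steps. Our algorithm branches on which vertices are merged, ignoring the requirement that merged sets be connected, and restores connectivity at the end by computing a Steiner forest. It is deterministic and runs in time $2^{\OO(k)}(\ell+1)^{2k}\cdot n^{\OO(1)}$, which also removes $\ell$ from the exponent.
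\end{abstract}

\section{Introduction}

In a graph editing problem, we must move a graph into a target family $\mathcal{F}$ using at most $k$ operations. When the only operation is edge contraction, the problem is known as $\mathcal{F}$-\textsc{Contraction}. Many editing problems are shown to be fixed parameter tractable (\FPT) by finding an obstruction and branching on the ways to destroy it (see~\cite{book} for background). This is awkward for contractions, since the edges whose contraction destroys an obstruction may lie outside it. Heggernes et al.~\cite{HHLLP} used color coding instead, and solved \textsc{Tree Contraction} in time $4.98^k\cdot n^{\OO(1)}$. Agrawal, Saurabh and Tale~\cite{AST} extended that method to graphs that are a few edges away from a tree. In this paper we show that branching does work for these families, if we branch on pairs of vertices to be merged and postpone the choice of edges.

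\paragraph{Our Problem and Results.}
For an integer $\ell\ge 0$, a graph belongs to $\bbT$ if it has a spanning tree that misses at most $\ell$ of its edges. In particular, $\mathbb{T}_0$ is the family of trees.

\medskip
\noindent\fbox{\begin{minipage}{.97\textwidth}
\treelc \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} An $n$-vertex graph $G$ and an integer $k\ge 0$.\\
\textbf{Question:} Is $G/F\in\bbT$ for some set $F$ of at most $k$ edges of $G$?
\end{minipage}}
\medskip

The main theorem of~\cite{AST} is that this problem can be solved in time $(2\sqrt{\ell}+2)^{\OO(k+\ell)}\cdot n^{\OO(1)}$. We prove it in a stronger form (Theorem~\ref{thm:main}), by a deterministic algorithm with running time
\[
2^{\OO(k)}(\ell+1)^{2k}\cdot n^{\OO(1)}\;\le\;(2\sqrt{\ell}+2)^{\OO(k)}\cdot n^{\OO(1)}.
\]
The hidden constants are absolute, so $\ell$ may be part of the input. We do not optimize them, and for $\ell=0$ the algorithm of~\cite{HHLLP} is faster. We do not revisit the kernelization results of~\cite{AST}.

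The proof in~\cite{AST} colors a $2$-connected graph at random, classifies the monochromatic components through a series of lemmas, and splits them using an algorithm for \textsc{Connected Vertex Cover}. It then handles cut vertices by branching and induction on $\ell$, and constructs universal families to remove the randomness. Our proof treats all connected graphs and all $\ell$ at once, and rests on two facts. First, a degree count shows that every solution either merges two of $\OO(\ell+1)$ known vertices, or folds an end segment of one of $\OO(\ell+1)$ known paths into a tree (Lemma~\ref{lem:obstruction}). Second, for a folded path with $r$ edges, $3^r$ guesses reveal $\lfloor r/2\rfloor$ merges (Lemma~\ref{lem:fold}). The only external result we use is the Dreyfus--Wagner algorithm for \textsc{Steiner Tree}.

\paragraph{Related Works.}
Krithika et al.~\cite{KMT} adapted the coloring method of~\cite{HHLLP} to solve \textsc{Cactus Contraction} in time $2^{\OO(k)}\cdot n^{\OO(1)}$. Merging vertices that need not be adjacent was studied as an editing operation by Morelle et al.~\cite{MST1} for forests, and by Golovach et al.~\cite{GMP} for subclasses of chordal graphs. Morelle et al.~\cite{MST2} also gave a $2^{\mathrm{poly}(k)}\cdot n^2$ time algorithm for contraction, and many other modifications, to any fixed minor-closed family. Like ours, it branches on partial modifications that shrink the graph. It relies on flat walls, and the degree of the polynomial depends on the family.

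Several of our ingredients are classical. Enumerating solutions of a problem without its connectivity requirement, and then connecting them by Steiner trees, is the approach of Guo et al.~\cite{GNW} and M\"olle et al.~\cite{MRR} to \textsc{Connected Vertex Cover}. Folds and cores are familiar from the topology of graphs, as developed by Stallings~\cite{Stallings}. Describing a walk in a rooted tree by its sequence of depths is the usual contour encoding (see~\cite{LeGall}).

\section{Preliminaries}

\paragraph{Graphs.}
All graphs are finite, simple and non-empty. A \emph{path} of \emph{length} $r$ is a sequence $(x_0,\dots,x_r)$ of distinct vertices in which consecutive vertices are adjacent. Its \emph{prefixes} and \emph{suffixes} are the paths $(x_0,\dots,x_i)$ and $(x_i,\dots,x_r)$, respectively. The \emph{excess} of a graph $G$ is $\ex(G)=|E(G)|-|V(G)|$, so that
\begin{equation}\label{eq:excess}
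\sum_{v\in V(G)}(\deg_G(v)-2)=2\ex(G).
\end{equation}
A graph is in $\bbT$ exactly when it is connected and has excess less than $\ell$. Contracting an edge preserves connectivity and removes one vertex and at least one edge. Hence $\bbT$ is closed under edge contraction.

A \emph{core} of a connected graph is what remains after deleting vertices of degree one, one at a time, for as long as possible.

\begin{observation}\label{obs:core}
Let $K$ be a core of a connected graph $T$.
\begin{enumerate}
\item We have $\ex(K)=\ex(T)$, and $K$ is a single vertex or has minimum degree at least two.
\item For every $e\in E(T)\setminus E(K)$, the graph $T-e$ has two components, at least one of which is a tree.
\end{enumerate}
\end{observation}
\begin{proof}
Each deletion removes one vertex and one edge and preserves connectivity, which gives the first item. Undoing the deletions shows that $T$ is $K$ with a rooted tree hanging from each vertex. Removing an edge of such a tree cuts off the subtree below that edge.
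\end{proof}

\paragraph{Identifications.}
Let $A$ be a set of unordered pairs of distinct vertices of $G$, not necessarily edges. The \emph{classes} of $A$ are the vertex sets of the components of the graph $(V(G),A)$. The graph $G/A$ has these classes as its vertices, and two distinct classes are adjacent if an edge of $G$ joins them. For $A\subseteq E(G)$ this is ordinary edge contraction. If $G$ is connected, then so is $G/A$.

We call $A$ an \emph{identification} if $(V(G),A)$ is a forest. A set $F\subseteq E(G)$ \emph{connects} $A$ if each pair of $A$ is contained in a class of $F$.

\begin{observation}\label{obs:connect}
If $F\subseteq E(G)$ connects an identification $A$, then $|A|\le|F|$. If in addition $G/A\in\bbT$, then $G/F\in\bbT$.
\end{observation}
\begin{proof}
The identification $A$ has exactly $|V(G)|-|A|$ classes. They refine the classes of $F$, of which there are at least $|V(G)|-|F|$. Thus $|A|\le|F|$. Moreover, $G/F=G/(A\cup F)$, and this graph arises from $G/A$ by contracting the edges that come from $F$.
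\end{proof}

\paragraph{Steiner Forests.}
We need the following result, and its standard extension from trees to forests.

\begin{proposition}[Dreyfus and Wagner~\cite{DW}]\label{prop:dw}
Given a connected $n$-vertex graph and a set of $t$ of its vertices, a subtree that contains these vertices and has the fewest edges can be found deterministically in time $3^t\cdot n^{\OO(1)}$.
\end{proposition}

\begin{lemma}\label{lem:steiner}
Given a connected $n$-vertex graph $G$ and an identification $A$, a smallest edge set that connects $A$ can be found in time $2^{\OO(|A|)}\cdot n^{\OO(1)}$.
\end{lemma}
\begin{proof}
For $B\subseteq A$, let $f(B)$ be the least size of an edge set connecting $B$, and let $\st(B)$ be the least number of edges in a subtree of $G$ containing all vertices that occur in $B$. Then $f(\emptyset)=0$, and for $B\neq\emptyset$ we have
\[
f(B)=\min_{\emptyset\ne C\subseteq B}\big(\st(C)+f(B\setminus C)\big).
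\]
Indeed, a tree for $C$ together with a set connecting $B\setminus C$ connects $B$. For the reverse inequality, let $C$ consist of the pairs inside one component of an optimal set for $B$. We compute all values of $\st$ by Proposition~\ref{prop:dw}, with $t\le2|A|$, and evaluate the recurrence.
\end{proof}

\section{\FPT\ Algorithm for \treelc}

The algorithm grows an identification $A$ until $G/A\in\bbT$, and then connects it using Lemma~\ref{lem:steiner}. While $H=G/A$ is not in $\bbT$, it must guess further pairs that a solution merges. For this purpose we view a solution as a map from $H$ to the contracted graph.

\begin{definition}
A \emph{weak homomorphism} from a graph $H$ to a graph $T$ is a map $\varphi:V(H)\to V(T)$ that sends adjacent vertices to equal or adjacent vertices. It \emph{respects} an identification $B$ if $\varphi(x)=\varphi(y)$ for all $\{x,y\}\in B$. It \emph{folds} a path $(x_0,\dots,x_r)$ of $H$ if $r\ge 2$ and the following hold.
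\begin{enumerate}
\item The vertices $\varphi(x_0),\dots,\varphi(x_r)$ lie in an induced subgraph of $T$ that is a tree.
\item The vertices $\varphi(x_0)$ and $\varphi(x_r)$ are equal or adjacent.
\end{enumerate}
\end{definition}

Throughout this section, let $s=6(\ell+1)$. The first lemma tells us where to look for merged vertices.

\begin{lemma}\label{lem:obstruction}
Given a connected graph $H\notin\bbT$, we can compute in polynomial time a set $X$ of at most $2s$ vertices and a family $\calP$ of at most $2s$ paths of $H$ with the following property. Every weak homomorphism from $H$ to a graph in $\bbT$ that is injective on $X$ folds a prefix or a suffix of some path in $\calP$.
\end{lemma}
\begin{proof}
Take a spanning tree of $H$ together with $\ell+1$ further edges of $H$, and let $J$ be a core of this graph. By Observation~\ref{obs:core}, $\ex(J)=\ell\ge0$, so $J$ is not a single vertex and has minimum degree at least two. Let $Z$ consist of one arbitrary vertex of $J$ and all vertices of degree at least three in $J$. By~\eqref{eq:excess},
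\[
\sum_{z\in Z}(\deg_J(z)-2)=2\ell\qquad\text{and}\qquad |Z|\le 2\ell+1.
\]
Let $S$ be the set of edges of $J$ incident to $Z$. Then $1\le|S|\le 2\ell+2|Z|\le s$. Let $X$ be the set of endpoints of these edges. For each ordered pair $(u,v)$ with $uv\in S$, start with the path $(u,v)$ and extend it within $J$ at its last vertex for as long as possible. The resulting paths form $\calP$.

Let $\varphi$ be a weak homomorphism from $H$ to $T\in\bbT$ that is injective on $X$. Then $\varphi$ maps the graph $(X,S)$ isomorphically onto a subgraph of $T$. Let $K$ be a core of $T$. If $K$ contained the images of all edges of $S$, then it would have minimum degree at least two, and so
\[
2\ex(T)=2\ex(K)=\sum_{t\in V(K)}(\deg_K(t)-2)\ \ge\ \sum_{z\in Z}(\deg_J(z)-2)=2\ell,
\]
contrary to $T\in\bbT$. Hence some $uv\in S$ is mapped to an edge $e$ outside $K$. By Observation~\ref{obs:core}, we can name $u$ and $v$ so that $T-e$ has a tree component $R$ that contains $\varphi(v)$ but not $\varphi(u)$. As $e$ is the only edge of $T$ leaving $R$, the set $V(R)\cup\{\varphi(u)\}$ induces a tree in $T$.

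Let $(x_0,\dots,x_m)$ be the path in $\calP$ with $x_0=u$ and $x_1=v$. Suppose first that $\varphi(x_i)\notin V(R)$ for some $i\ge1$, and take the least such $i$. Then $i\ge2$ and $\varphi(x_i)=\varphi(u)=\varphi(x_0)$, so the prefix $(x_0,\dots,x_i)$ is folded. Otherwise, the whole path is mapped into $V(R)\cup\{\varphi(u)\}$. The vertex $x_m$ has at least two neighbors in $J$, and all of them lie on the path, because the path cannot be extended. Thus $x_m$ is adjacent to some $x_i$ with $i\le m-2$, and the suffix $(x_i,\dots,x_m)$ is folded.
\end{proof}

A folded path may be long. The second lemma shows that it then yields enough merges to pay for guessing them.

\begin{lemma}\label{lem:fold}
Given a path $Q=(x_0,\dots,x_r)$ of a graph $H$, where $r\ge2$, we can list in time $3^r\cdot r^{\OO(1)}$ at most $3^r$ identifications, each of size $\lfloor r/2\rfloor$, such that every weak homomorphism that folds $Q$ respects one of them.
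\end{lemma}
\begin{proof}
Consider all sequences $d_0,\dots,d_r$ of non-negative integers with $d_0=0$, $d_r\le1$, and $|d_i-d_{i-1}|\le1$ for $1\le i\le r$. There are at most $3^r$ of them, and we list one identification for each.

The increasing steps of the sequence outnumber the decreasing steps by $d_r\le 1$. Hence at least $\lfloor r/2\rfloor$ indices $i\ge1$ satisfy $d_i\le d_{i-1}$. For each of the first $\lfloor r/2\rfloor$ such indices $i$, take the pair $\{x_p,x_i\}$, where $p<i$ is the largest index with $d_p\le d_i$. This index exists because $d_0=0$. Every vertex is paired with at most one earlier vertex, so the pairs form a forest. We also have $d_p=d_i$. If $p=i-1$ this follows from the choice of $i$, and otherwise it follows from $d_p\ge d_{p+1}-1\ge d_i$.

Now let $\varphi$ fold $Q$. Root the induced tree containing the image of $Q$ at $\varphi(x_0)$, and let $d_i$ be the depth of $\varphi(x_i)$. Since the tree is induced, this is one of the sequences considered above. Let $\{x_p,x_i\}$, with $p<i$, be one of its pairs. None of $\varphi(x_p),\dots,\varphi(x_i)$ has depth less than $d_p$, so this walk never leaves the subtree rooted at $\varphi(x_p)$. The only vertex of depth $d_i=d_p$ in that subtree is its root. Therefore $\varphi(x_i)=\varphi(x_p)$.
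\end{proof}

We now describe the algorithm. If $G$ is disconnected, then so is every contraction of $G$, and we answer \emph{no}. Otherwise we run a recursive search. Each call receives an identification $A$ of $G$ with $|A|\le k$, and its \emph{measure} is $\mu=k-|A|$. The first call has $A=\emptyset$, and we answer \emph{yes} if and only if some call accepts. A call computes the connected graph $H=G/A$ and applies the first applicable rule below.

\begin{redrule}\label{rr:steiner}
If $H\in\bbT$, compute a smallest set $F\subseteq E(G)$ that connects $A$, using Lemma~\ref{lem:steiner}. Accept if $|F|\le k$, and reject otherwise.
\end{redrule}

\begin{redrule}\label{rr:budget}
If $\mu=0$, reject.
\end{redrule}

For an identification $B$ of $H$, let $A+B$ be obtained from $A$ by adding, for each pair of classes in $B$, a pair made of one arbitrary vertex from each of the two classes. Since $B$ is a forest on the components of the forest $(V(G),A)$, the set $A+B$ is an identification of $G$ of size $|A|+|B|$.

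\begin{brrule}\label{br:main}
Apply Lemma~\ref{lem:obstruction} to $H$ to obtain $X$ and $\calP$. Make a call on $A+B$ for each of the following identifications $B$ of $H$.
\begin{enumerate}
\item $B$ consists of a single pair of vertices of $X$.
\item $B$ is listed by Lemma~\ref{lem:fold} for a prefix or suffix of a path in $\calP$, whose length $r$ satisfies $2\le r\le2\mu+1$.
\end{enumerate}
\end{brrule}

In both cases $1\le|B|\le\mu$, so the measure decreases and remains non-negative.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $G$, $k$ and $\ell$, solves \treelc\ in time $2^{\OO(k)}(\ell+1)^{2k}\cdot n^{\OO(1)}$, and finds a solution if one exists. In particular, it runs in time $(2\sqrt{\ell}+2)^{\OO(k+\ell)}\cdot n^{\OO(1)}$.
\end{theorem}
\begin{proof}
\emph{(Correctness.)} If a call accepts, then the set $F$ it computes has at most $k$ edges, and $G/F\in\bbT$ by Observation~\ref{obs:connect}.

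Conversely, let $F^*\subseteq E(G)$ satisfy $|F^*|\le k$ and $G/F^*\in\bbT$. Among all calls whose identification $A$ is connected by $F^*$, choose one with $|A|$ largest. The first call is a candidate, so this choice is possible. If $H=G/A$ is in $\bbT$, then the chosen call accepts by Reduction Rule~\ref{rr:steiner}.

Suppose that $H\notin\bbT$. Let $\varphi$ send each class of $A$ to the class of $F^*$ containing it. This is a weak homomorphism from $H$ to $G/F^*$. By Lemmas~\ref{lem:obstruction} and~\ref{lem:fold}, $\varphi$ respects an identification $B$ that is either a single pair from $X$, or is listed for a prefix or suffix, of some length $r\ge 2$, of a path in $\calP$. Hence $F^*$ connects $A+B$, and Observation~\ref{obs:connect} gives $|A|+|B|\le|F^*|\le k$. Thus $1\le|B|\le\mu$, and Reduction Rule~\ref{rr:budget} does not apply. In the second case we also get $r\le2\mu+1$, because $|B|=\lfloor r/2\rfloor$. So Branching Rule~\ref{br:main} makes a call on $A+B$, contradicting the choice of $A$.

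\emph{(Running time.)} There are at most $2s^2$ pairs in $X$, and the paths in $\calP$ have at most $4s$ prefixes and suffixes of any given length. An identification of size $j$ in the second case of Branching Rule~\ref{br:main} comes from length $2j$ or $2j+1$. Let $q=26s^2$. As $s\ge6$, the number of branches in which the measure drops by $j\ge 1$ is at most
\[
2s^2+4s\,(3^{2j}+3^{2j+1})=2s^2+16s\cdot9^j\le(2s^2)^j+(24s^2)^j\le q^j.
\]
It follows by induction on $\mu$ that the search tree of a call with measure $\mu$ has at most $(2q)^\mu$ nodes, since
\[
1+\sum_{j=1}^{\mu}q^j(2q)^{\mu-j}=1+q^\mu(2^\mu-1)\le(2q)^\mu.
\]
Hence there are at most $(2q)^k=2^{\OO(k)}(\ell+1)^{2k}$ calls in total. We have $|A|\le k$ and $r\le 2k+1$ throughout, and branching occurs only if $\ell<|E(G)|$. By Lemmas~\ref{lem:steiner}, \ref{lem:obstruction} and~\ref{lem:fold}, each call therefore takes time $2^{\OO(k)}\cdot n^{\OO(1)}$, apart from its recursive calls. This proves the first bound. The second follows because $2\le2\sqrt{\ell}+2$ and $\ell+1\le(2\sqrt{\ell}+2)^2$.
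\end{proof}

\end{document}
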